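# A short proof that the random-field Ising model is tractable at strong disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helmuth, Lee, Perkins, Ravichandran and Wu proved that the Ising model on a graph of maximum degree $\Delta$, with independent Gaussian fields of large variance $H$, admits an FPTAS and a polynomial-time sampler with high probability. We give a short, self-contained proof. Integrating over one field halves the mean error at each level of Weitz's recursion, and Bayes' formula extends this estimate to sampling. The proof works for $H\ge16\beta^2\Delta^2$, whereas the original stated bound has order $\beta^2\Delta^6$.

## 1. Introduction

Let $G=(V,E)$ be a graph on $V=\{1,\dots,n\}$, let $\beta\in\mathbb R$, and let $h\in\mathbb R^V$. For $s\in\{\pm1\}^V$ put

$$
w(s)=\exp\Big(\beta\sum_{uv\in E}s_us_v+\sum_{v\in V}h_vs_v\Big),\qquad Z=\sum_s w(s),\qquad \mu(s)=\frac{w(s)}Z .
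$$

**Theorem 1.** *Fix $\Delta\ge2$, $\beta\in\mathbb R$ and a positive $H\ge16\beta^2\Delta^2$. There are two algorithms which take $G$, $h$ and $\varepsilon,\delta\in(0,1]$, and run in time polynomial in $n/(\varepsilon\delta)$. The first is deterministic and outputs a number $\hat Z$. The second outputs a random configuration, whose law we call $\hat\mu$.*

*Let $G$ have maximum degree at most $\Delta$, and let the $h_v$ be independent $\mathcal N(0,H)$ variables. Then with probability at least $1-\delta$ over $h$, simultaneously for all $\varepsilon$,*

$$
e^{-\varepsilon}Z\le\hat Z\le e^{\varepsilon}Z\qquad\text{and}\qquad\|\hat\mu-\mu\|_{\rm TV}\le\varepsilon .
$$

Taking $\delta=1/n$ gives the main theorem of [1].

**Previous work.** To my knowledge, [1] contains the only earlier proof of that theorem. It has four stages:

1. Pass to Weitz's self-avoiding-walk tree [2, 3].
2. Bound influences by a disagreement-percolation coupling, adapted from [4].
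3. Classify fields as strong or weak, and use Chernoff and union bounds to show that every long path has many strong fields.
4. Deduce strong spatial mixing beyond distance $O(\log n)$, and apply Weitz's algorithm.

The variance bound stated in [1] has order $\beta^2\Delta^6$ for $\beta$ bounded away from zero. A remark there indicates how to lower the exponent towards 4. Later work proves polynomial mixing of Glauber dynamics at strong disorder, on boxes in $\mathbb Z^d$ [5] and on bounded-degree graphs [6]. Those results require $\beta>0$ and do not give deterministic counting.

**What is new.** The algorithm is still Weitz's, but the analysis needs no coupling, percolation, classification of fields, concentration inequality or spatial mixing. They are replaced by inequality (1) below, applied twice. The proof uses the smallness of the *density* of each field, rather than the size of the field. For sampling, the key observation is that this density stays small after conditioning on an entire Gibbs sample. Worst-case boundary conditions therefore never need to be controlled.

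Section 2 is the complete proof, including the derivation of the recursion. Section 3 recovers the extensions stated in [1] and shows that the order $\beta^2\Delta^2$ cannot be improved in general unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

**Related ideas.** Gamarnik, Goldberg and Weber [7] used random vertex and edge weights to contract a cavity recursion in expectation for optimization problems, that is, at zero temperature. Integrating out one variable of bounded density at each step is also familiar from the Aizenman–Molchanov proof of Anderson localization [8].

## 2. Proof of Theorem 1

If $\beta=0$, the spins are independent and both tasks are trivial. So assume $B:=\Delta|\beta|>0$. Define

$$
q(x)=\frac{e^x}{2\cosh x},\qquad f(x)=\frac12\log\frac{\cosh(x+\beta)}{\cosh(x-\beta)} .
$$

The function $q$ increases from $0$ to $1$ and satisfies $q(x)+q(-x)=1$, and $\log q$ is $2$-Lipschitz. Since $f'(x)=\frac12[\tanh(x+\beta)-\tanh(x-\beta)]$, the function $f$ is monotone. Its limits are $\pm\beta$.

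Let $\varphi$ be a smooth monotone function whose range has length $R$, and let $X$ be a random variable with density at most $K$. For constants $x,y$, Fubini's theorem gives

$$
\mathbb E\,|\varphi(X+x)-\varphi(X+y)|\le K\,\Big|\int_x^y\!\!\int_{\mathbb R}|\varphi'(t+z)|\,dt\,dz\Big|=KR\,|x-y|. \tag{1}
$$

### The recursion

An *instance* is a triple $P=(U,g,v)$ with $v\in U\subseteq V$ and $g\in\mathbb R^U$. Consider the Ising model on $G[U]$ with fields $g$. Define $L(P)$ by requiring that the spin at $v$ equals $\pm1$ with probability $q(\pm L(P))$.

Let $u_1<\dots<u_d$ be the neighbours of $v$ in $U$. The *children* of $P$ are the instances $P_j=(U\setminus\{v\},g^j,u_j)$ for $1\le j\le d$. Here $g^j$ is obtained from $g$ by adding $\beta$ at $u_1,\dots,u_{j-1}$ and subtracting $\beta$ at $u_{j+1},\dots,u_d$. Weitz's recursion reads

$$
L(P)=g_v+\sum_{j=1}^d f(L(P_j)). \tag{2}
$$

To prove it, let $Y_j$ be the partition function on $U\setminus\{v\}$ with fields $g$, after adding $\beta$ at $u_1,\dots,u_j$ and subtracting $\beta$ at $u_{j+1},\dots,u_d$. Then $e^{2L(P)}=e^{2g_v}Y_d/Y_0$. Writing $x=L(P_j)$, we have

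$$
\frac{Y_j}{Y_{j-1}}=\frac{q(x)e^{\beta}+q(-x)e^{-\beta}}{q(x)e^{-\beta}+q(-x)e^{\beta}}=e^{2f(x)} .
$$

Multiplying over $j$ proves (2).

Truncate the recursion by setting

$$
L_0(P)=g_v,\qquad L_{k+1}(P)=g_v+\sum_{j=1}^d f(L_k(P_j)).
$$

The children do not contain $v$, and $|f|\le|\beta|$. Hence

$$
L(P)-g_v\ \text{ and }\ L_k(P)-g_v\ \text{ lie in }[-B,B]\text{ and do not depend on }g_v. \tag{3}
$$

### The algorithms

Fixing the first $i-1$ spins to be $s_1,\dots,s_{i-1}$ leaves the instance

$$
P^{s,i}=(\{i,\dots,n\},g,i),\qquad g_u=h_u+\beta\sum_{j<i:\ ju\in E}s_j .
$$

By the chain rule, $\mu(s)=\prod_i q\big(s_iL(P^{s,i})\big)$. Define

$$
\hat\mu_k(s)=\prod_{i=1}^n q\big(s_iL_k(P^{s,i})\big),\qquad \hat Z_k=\frac{w(\mathbf 1)}{\hat\mu_k(\mathbf 1)},
$$

where $\mathbf 1$ is the all-plus configuration.

The counting algorithm outputs $\hat Z_k$. The sampler chooses $s_1,\dots,s_n$ in order, taking $s_i=\pm1$ with probability $q(\pm L_k(P^{s,i}))$. Its output has law $\hat\mu_k$. Each algorithm makes $O(n\Delta^k)$ recursive calls. It remains to show that $k=O(1+\log\frac n{\varepsilon\delta})$ suffices.

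### Two applications of (1)

Call a law of $h\in\mathbb R^V$ *flat* if each $h_v$, given the other coordinates, has conditional density at most $1/(4B)$. Independence is not required. Our Gaussian law is flat, because the $\mathcal N(0,H)$ density $\rho$ satisfies

$$
\rho\le\frac1{\sqrt{2\pi H}}\le\frac1{10B}.
$$

**Lemma 2.** *Let $h$ have a flat law. Let $P=(U,g,v)$, where $U$, $v$ and $g-h|_U$ are non-random. Then $\mathbb E\,|L(P)-L_k(P)|\le B2^{-k}$ for all $k\ge0$.*

*Proof.* We use induction on $k$. The case $k=0$ follows from (3). The children of $P$ satisfy the same hypothesis as $P$.

Fix $j$ and condition on every field except $h_{u_j}$. By (3), we then have $L(P_j)=h_{u_j}+x$ and $L_k(P_j)=h_{u_j}+y$ with $x,y$ constant. Apply (1) to $f$, with $KR=2|\beta|/(4B)=1/(2\Delta)$, and average over the other fields:

$$
\mathbb E\,|f(L(P_j))-f(L_k(P_j))|\le\frac1{2\Delta}\,\mathbb E\,|L(P_j)-L_k(P_j)|\le\frac{B2^{-k}}{2\Delta}.
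$$

By (2), summing over the at most $\Delta$ children gives the claim for $k+1$. ∎

**Lemma 3.** *Draw the Gaussian fields $h$, and then draw $\sigma$ from $\mu$. For every $s\in\{\pm1\}^V$, the law of $h$ given $\sigma=s$ is flat.*

*Proof.* Fix $v$ and all fields except $t=h_v$. By (3), $L(V,h,v)=t+b$, where $|b|\le B$ and $b$ does not depend on $t$. Thus

$$
\mu(s)=q(s_v(t+b))\cdot\mu(s\mid\sigma_v=s_v),
$$

and the last factor does not depend on $t$. By Bayes' formula, the conditional density of $h_v$ is

$$
\frac{\rho(t)\,q(s_v(t+b))}{\mathbb E\,q(s_v(X+b))},\qquad X\sim\mathcal N(0,H). \tag{4}
$$

By symmetry, $\mathbb E\,q(s_vX)=\frac12$. So (1) shows that the denominator is at least $\frac12-\frac{|b|}{10B}\ge\frac25$. The density is therefore at most $\frac52\cdot\frac1{10B}=\frac1{4B}$. ∎

### Conclusion

Since $\log q$ is $2$-Lipschitz,

$$
D_k(s):=\Big|\log\frac{\mu(s)}{\hat\mu_k(s)}\Big|\le2\sum_{i=1}^n|L(P^{s,i})-L_k(P^{s,i})| .
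$$

By Lemma 2, $\mathbb E D_k(s)\le2nB2^{-k}$ for every fixed $s$ and every flat law of $h$.

The counting error is $|\log(\hat Z_k/Z)|=D_k(\mathbf 1)$. Since $1-r\le-\log r$, the sampling error satisfies

$$
\|\hat\mu_k-\mu\|_{\rm TV}=\sum_s\mu(s)\Big(1-\frac{\hat\mu_k(s)}{\mu(s)}\Big)_+\le\sum_s\mu(s)D_k(s).
$$

Let $e_k$ be the sum of the two errors. By Lemma 3,

$$
\mathbb E\,e_k\le\mathbb E D_k(\mathbf 1)+\sum_s\mathbb P(\sigma=s)\,\mathbb E[D_k(s)\mid\sigma=s]\le4nB\,2^{-k}. \tag{5}
$$

So $\sum_{k\ge0}(3/2)^ke_k$ has mean at most $16nB$. By Markov's inequality, with probability at least $1-\delta$,

$$
e_k\le\frac{16nB}{\delta}\Big(\frac23\Big)^k\qquad\text{for all }k\ge0 .
$$

This event does not depend on $\varepsilon$. Run the algorithms with the least $k$ for which the right side is at most $\varepsilon$. This proves Theorem 1. ∎

As in [1], we have counted operations on real numbers. Since $f$ is $1$-Lipschitz, rounding errors grow by a factor of at most $\Delta$ per level. Working to $O(1+\log\frac n{\varepsilon\delta})$ binary places therefore suffices.

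## 3. Complements

Nothing in this section is needed for Theorem 1.

### 3.1 Edge-dependent couplings and boundary conditions

Suppose each edge has its own coupling $\beta_{uv}$, with $|\beta_{uv}|\le|\beta|$. Use that coupling in the field shift and in the function $f$ belonging to the edge. All the estimates remain valid.

A fixed boundary condition removes the boundary vertices and shifts the remaining fields by non-random amounts, which Lemma 2 allows. In Lemma 3, each neighbour of $v$, pinned or not, contributes at most $|\beta|$ to $|b|$. So Theorem 1 holds in both settings.

### 3.2 Certifying the estimate

Define intervals

$$
I_0(P)=[g_v-B,\,g_v+B],\qquad I_{k+1}(P)=g_v+\sum_jf(I_k(P_j)).
$$

As $f$ is monotone, these can be computed from their endpoints. By induction, $I_k(P)$ contains both $L(P)$ and $L_k(P)$. Hence $C_k=2\sum_i|I_k(P^{\mathbf 1,i})|$ is a computable upper bound on $|\log(\hat Z_k/Z)|$, valid for every $h$.

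The proof of Lemma 2, applied to the two endpoints, gives $\mathbb E|I_k(P)|\le2B2^{-k}$. So $C_k$ obeys the bound (5). With probability at least $1-\delta$, the chosen depth $k$ therefore yields the certificate $C_k\le\varepsilon$ for every $\varepsilon$.

### 3.3 Correlated fields and a better constant for counting

Counting does not use Lemma 3. Suppose only that each $h_v$ has conditional density at most $K$ given the others, and that

$$
\theta:=2|\beta|(\Delta-1)K<1 .
$$

The root of a child instance has at most $\Delta-1$ neighbours in that instance. The induction in Lemma 2 thus gives $\mathbb E|L(P)-L_k(P)|\le d|\beta|\theta^k$, where $d$ is the number of children of $P$. Using weights $\theta^{-k/2}$ in the Markov step gives an FPTAS. For independent Gaussians, the condition is $H>\frac2\pi\beta^2(\Delta-1)^2$.

### 3.4 Fields without a density

Theorem 1 also holds for arbitrary independent fields satisfying

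$$
\mathbb P\big(|h_v|<B+\tfrac12\log(4\Delta)\big)\le\frac1{4\Delta}\qquad\text{for all }v .
$$

This includes the laws in [1, Remark 2]. Here a sum over paths, closer in spirit to [1], replaces Lemmas 2 and 3.

Let $P$ be a proper descendant of some $P^{s,i}$, with root $u$. Both $L(P)$ and $L_k(P)$ lie within $(\Delta-1)|\beta|$ of $h_u$. Indeed, the root of the parent instance contributes nothing, and every other neighbour of $u$ contributes at most $|\beta|$. On that interval,

$$
|f'(x)|\le q(|\beta|-|x|)\le q(B-|h_u|)=:\alpha_u ,
$$

and the hypothesis gives $\mathbb E\alpha_u\le\frac1{4\Delta}+\frac1{1+4\Delta}\le\frac1{2\Delta}$. Applying the mean value theorem at each level of (2) gives

$$
\max_s|L(P^{s,i})-L_k(P^{s,i})|\le B\sum_{i=v_0,v_1,\dots,v_k}\alpha_{v_1}\cdots\alpha_{v_k},
$$

where the sum is over self-avoiding paths in $G$. By independence, the right side has mean at most $B2^{-k}$. Hence $\mathbb E e_k\le4nB2^{-k}$, and the proof ends as before.

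### 3.5 Sparse random graphs

The extension in [1] to $G\sim\mathcal G(n,\lambda/n)$, for fixed $\lambda>1$ and large $H$, also follows. Put $\rho_0=(2\pi H)^{-1/2}$, and first fix $G$.

In (4) we have $|b|\le|\beta|\deg v$, and the denominator is at least $\frac12e^{-2|b|}$ because $\log q$ is $2$-Lipschitz. So, with or without conditioning on $\sigma$, the conditional density of $h_v$ is at most $K_v=2\rho_0e^{2|\beta|\deg v}$. The induction in Lemma 2 now bounds the mean error by

$$
|\beta|\sum_{v=v_0,\dots,v_{k+1}}\ \prod_{j=1}^k2|\beta|K_{v_j}, \tag{6}
$$

again summed over self-avoiding paths in $G$.

Now average over $G$. Each of the at most $n^{k+1}$ sequences of distinct vertices starting at $v$ is a path with probability $(\lambda/n)^{k+1}$. Given that it is, $\sum_{j=1}^k\deg v_j$ is stochastically dominated by $2k+2\,\mathrm{Bin}(kn,\lambda/n)$. So (6) has mean at most $\lambda|\beta|(C\rho_0)^k$, where

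$$
C=4\lambda|\beta|\exp\big(4|\beta|+\lambda e^{4|\beta|}\big).
$$

If $H$ is large enough that $C\rho_0\le\frac12$, then $\mathbb Ee_k\le4n\lambda|\beta|2^{-k}$, and logarithmic depth suffices.

The number of recursive calls is at most the number $N_k$ of directed self-avoiding paths with at most $k$ edges. Since $\mathbb EN_k\le n(k+1)\lambda^k$, the sum $\sum_k(2\lambda)^{-k}N_k$ has mean at most $4n$. With probability at least $1-\delta$, we thus have $N_k\le4n(2\lambda)^k/\delta$ for all $k$, so the running time is polynomial.

### 3.6 The order $\beta^2\Delta^2$ is optimal for antiferromagnets

We use one published fact [9, 10]. For some $\gamma>0$, it is NP-hard to estimate the maximum cut $\operatorname{mc}(F)$ of an $N$-vertex cubic graph $F$ to within $\gamma N$.

**Proposition 4.** *Let $\Delta\ge3$, $\beta<0$ and $2+\sqrt H\le\frac25\gamma|\beta|\Delta$. Then the counting conclusion of Theorem 1 fails unless $\mathrm{NP}\subseteq\mathrm{BPP}$.*

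*Proof.* Put $m=\lfloor\Delta/3\rfloor\ge\Delta/5$. Form $G$ from $F$ by replacing each vertex with $m$ copies and each edge with $K_{m,m}$. Then $n=mN$, and $G$ has maximum degree at most $\Delta$.

We have $\operatorname{mc}(G)=m^2\operatorname{mc}(F)$. Every cut of $F$ lifts to $G$. Conversely, choosing one copy of each vertex at random turns a cut of $G$ of size $c$ into a cut of $F$ of mean size $c/m^2$.

Draw the Gaussian fields. Since $\mathbb E|h_v|=\sqrt{2H/\pi}$, we have $\sum_v|h_v|\le n\sqrt H$ with probability $1-o(1)$. In that case, comparing $Z$ with its largest term gives

$$
\Big|\log Z-|\beta|\big(2\operatorname{mc}(G)-|E|\big)\Big|\le n(\log2+\sqrt H).
$$

An estimate of $\log Z$ to within $1$ therefore determines $\operatorname{mc}(F)$ to within $n(2+\sqrt H)/(2|\beta|m^2)\le\gamma N$. ∎
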